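# Range of underwater free space quantum key distribution with multiply scattered photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far quantum key distribution (QKD) can reach in seawater when scattered photons are used instead of discarded. In vector radiative transfer theory, with all orders of scattering, we prove that the mean transmittance between fixed terminals is asymptotic to an explicit constant times $e^{-\mu_dL}/L$. Here $\mu_d$ is the coefficient with which the background light also decays. On a vertical link the two exponentials cancel, and the error rate of time-bin BB84 is asymptotically $1/(2+L_0/L)$, where $L_0$ is inversely proportional to the background level $n_0$. The secure depth therefore grows as $1/n_0$ in every water type, whereas protocols limited to unscattered light reach only $O(\ln(1/n_0))$. We also give converse bounds for arbitrary protocols and explicit bounds at finite distance. The key rate remains exponentially small, with the optimal exponent $\mu_d$.

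## 1. Introduction

Submerged vehicles and sensors increasingly exchange data by blue-green light, and QKD is a natural way to secure these links [1,2]. Polarization qubits have been sent through seawater samples and through 55 m of water [3,4]. It is therefore useful to know what ultimately limits the range.

An underwater link faces two obstacles. Absorption and scattering remove signal photons, and light from the sky causes false detections. The unscattered signal decays with the extinction coefficient $\mu_e$, while the background decays with the smaller diffuse attenuation coefficient $\mu_d$. The background eventually dominates.

Shi, Zhao, Li and Gu [5] studied this competition by Monte Carlo simulation. Requiring a quantum bit error rate (QBER) of at most 10%, they found BB84 feasible over about 60 m of the clearest water under starlight. With narrow filters, Zhao et al. [6] obtained 310–340 m in that water under a full moon. Recent work treats other protocols and finite keys [7,8], and reaches about 355 m in clear water under weak illumination [7]. In [5,6] the signal is essentially the unscattered beam. The analysis in [7] adds an empirical correction to the Beer–Lambert law, which cannot be extrapolated to long range. For unscattered light the range is logarithmic in the noise level, as are the general fiber limits in [9].

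Several ideas for using scattered light are known:

- Time-bin coherence survives scattering [10].
- Wavefront shaping improves QKD through a diffuser [11], and a reciprocal channel can be learned from a beacon [12].
- Diffuse light has long been considered for classical links to submarines [13].
- Its $e^{-\mu_dL}/L$ decay is familiar from measurements [14] and from scalar transport theory [15].
- The asymptotic daylight field is classical [16].

We know of no earlier derivation of the QKD range that these facts permit.

In this paper we derive that range. We obtain the exact asymptotic transmittance for polarized multiple scattering, the resulting QBER, and the order of the secret key capacity. The main result, Theorem 4, replaces the logarithmic range law by a law linear in $1/n_0$, with an exact constant. Theorem 5 gives a finite-distance version that depends on the water only through its absorption coefficient. All results are analytical.

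## 2. Fundamental model and random flight method

**The water.** The water is homogeneous, with absorption coefficient $\mu_a>0$, scattering coefficient $\mu_s>0$ and $\mu_e=\mu_a+\mu_s$. We write $\lambda$ for the wavelength in water and $z$ for depth.

We use the random flight that underlies the simulation in [5]. A photon has state $\xi=(x,\Omega,\sigma)$, consisting of a position, a direction and a polarization density matrix on the plane normal to $\Omega$. It scatters at rate $\mu_s$ per unit length and has weight $e^{-\mu_as}$ after a path of length $s$.

Scattering into $\Omega'$ maps $\sigma$ to $Z(\Omega',\Omega)\sigma$, the average over scatterers of $J\sigma J^\dagger$, where $J(\Omega',\Omega)$ is the dyadic scattering amplitude. The trace of this matrix is the probability density of $\Omega'$, and the normalized matrix is the new polarization. This is the Mueller calculus in matrix form.

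We assume that $Z$ is continuous and rotation covariant, and that $J(\Omega,\Omega')=J(\Omega',\Omega)^T$. These properties hold for mixtures of Mie spheres of bounded size and randomly oriented molecules. We also assume

$$Z(\Omega',\Omega)\sigma\ge\frac{\delta}{8\pi}\mathbb 1\tag{1}$$

for some $\delta\in(0,1)$, however small. The anisotropy of water molecules supplies such an unpolarized isotropic component [17].

Consider functions $g(\Omega,\sigma)=\mathrm{tr}[F(\Omega)\sigma]$ with $F$ continuous and Hermitian. Let $\mathcal Sg$ be the mean of $g$ after one scattering, and put

$$(g,g')=\frac1{8\pi}\int\mathrm{tr}[F(\Omega)F'(\Omega)^T]\,d\Omega,\qquad\langle g\rangle=(1,g).$$

The transposition property of $J$ makes $\mathcal S$ symmetric for this form. Equation (1) gives $\mathcal Sg\ge\delta\langle g\rangle$ for $g\ge0$. For a unit vector $e$, write $u=e\cdot\Omega$.

**Lemma.** *There are $\mu_d\in[\mu_a,\mu_e)$, $\gamma>0$ and a function $f$ with $\gamma\le f\le\max f=1$ such that*

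$$(\mu_e-\mu_du)f=\mu_s\mathcal Sf.\tag{2}$$

*Proof.* For $0\le k<\mu_e$, the operator $\mu_s(\mu_e-ku)^{-1}\mathcal S$ is compact because its kernel is continuous. It is strongly positive by (1). By the Krein–Rutman theorem, its spectral radius $r(k)$ is a simple eigenvalue with a strictly positive eigenfunction, and hence is continuous in $k$.

For $k<\mu_a$ we have $r(k)\le\mu_s/(\mu_e-k)<1$. Averaging the eigenvalue equation and using (1) gives

$$r(k)\ge\frac{\delta\mu_s}{2k}\ln\frac{\mu_e+k}{\mu_e-k},$$

which diverges as $k\to\mu_e$. Thus $r(\mu_d)=1$ for some $\mu_d\in[\mu_a,\mu_e)$. ∎

Write $f_e$ for the solution with axis $e$, and set $h_e(\xi)=e^{\mu_de\cdot x}f_e(\Omega,\sigma)$. Equation (2) says that $e^{-\mu_as}h_e(\xi_s)$ is a martingale along the flight. With $e$ pointing up, $h_e$ is the asymptotic daylight field, so $\mu_d$ is the diffuse attenuation coefficient.

**The terminals.** Alice and Bob are a distance $L$ apart. Each terminal lies within distance $R$ of its center and does not perturb the light field. They use $M_A$ and $M_B$ spatial modes.

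A mode $v$ is a cell of étendue $\lambda^2$ with one polarization, so an aperture of area $A$ has $2\pi A/\lambda^2$ cells. Let $\pi_v$ be the distribution of photon states that $v$ emits. Measuring $x$ from the terminal's center, define

$$\phi_v(e)=\int h_e\,d\pi_v,\qquad\gamma e^{-\mu_dR}\le\phi_v(e)\le e^{\mu_dR}.$$

Each realization of the water gives an $M_B\times M_A$ amplitude matrix $T$. We assume at least 3 dB of loss, $\|T\|^2\le1/2$. Radiative transfer gives the mean power transmittances. We need only their sum,

$$\bar\eta=\mathbb E\,\mathrm{tr}\,T^\dagger T,$$

and make no assumption on the speckle statistics. By reciprocity, $\bar\eta$ can be computed by launching photons from Bob's modes and adding the weights that cross Alice's cells.

The pulses are narrowband, so that $T$ is constant over their spectrum. The water is static over the two time bins of a qubit. Bob accepts one temporal mode per bin. As in [5], detectors have unit efficiency and no dark counts.

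**The background.** Let $n(\xi)$ be the mean number of ambient photons per mode in the time reverse of $\xi$. Suppose that the occupation of downwelling light on the plane $z=0$ is at most $n_0\le1$, and that there are no sources below it.

By reciprocity, $n(\xi)$ is the weighted mean of $n$ at the flight's first passage through $z=0$. The Markov property gives

$$n(\xi)=\mathbb E_\xi[e^{-\mu_a\tau}n(\xi_\tau)],\qquad n(\xi)\le n_0e^{-\mu_az},\tag{3}$$

where $\tau$ is the exit length from any ball in $z\ge0$.

The ambient light in Bob's modes is thermal and independent between bins. Its covariance is $W=\mathrm{diag}(\int n\,d\pi_w)$, and we put $\nu=\mathrm{tr}\,W$.

We consider two environments.

- **General surface.** Water fills $z>0$, with any passive structure above it.
- **Unbounded water.** The signal propagates in unbounded water, and $n(\xi)=n_0e^{-\mu_dz}f_{\rm up}(\Omega,\sigma)$. This special case is the direction-resolved form of the model in [5].

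## 3. Analytical results and discussions

### 3.1 Light attenuation

Let $e$ point from Bob to Alice. Define $\Phi_B=\sum_w\phi_w(e)$ over Bob's modes and $\Phi_A=\sum_v\phi_v(-e)$ over Alice's modes.

**Theorem 1.** *In unbounded water, as $L\to\infty$,*

$$\bar\eta=(1+o(1))\,\frac{\lambda^2\mu_d\,\Phi_A\Phi_B}{16\pi^2D}\,\frac{e^{-\mu_dL}}{L},\qquad D=(f,uf)\in(0,\tfrac14].\tag{4}$$

*The convergence is uniform in the orientations of the terminals.*

*Proof.* We use the splitting method for Markov chains [18]. By (1), $\mathcal S=\mathcal S_0+\delta\langle\cdot\rangle$ with $\mathcal S_0$ positive. The second term describes *resets*, which occur at rate $\beta=\delta\mu_s$ and leave the photon isotropic and unpolarized. Below, $C$ denotes constants independent of $L$ and of the orientations.

*Step 1: the first reset.* Let $m_\xi(dy)$ be the weighted distribution of the first reset position, starting from $\xi$. Put $B_k=\mu_s(\mu_e-ku)^{-1}\mathcal S_0$. For a photon starting at the origin, summing over the earlier collisions gives

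$$\psi_k:=\int e^{ke\cdot y}m_\xi(dy)=\sum_{j\ge0}B_k^j\,\frac{\beta}{\mu_e-ku}.$$

Equation (2) reads $f=B_{\mu_d}f+\beta\langle f\rangle/(\mu_e-\mu_du)$. Hence $B_{\mu_d}f\le(1-\varepsilon)f$ for some $\varepsilon>0$. The series therefore converges uniformly for $k$ slightly above $\mu_d$, and

$$\psi_{\mu_d}=f/\langle f\rangle.\tag{5}$$

Averaging over $e$ shows that, for some $\kappa>\mu_d$,

$$\int e^{\kappa|y|}m_\xi(dy)\le C.\tag{6}$$

Let $m$ be the average of $m_\xi$ over isotropic unpolarized states at the origin. It is a radial measure. A straight flight has length at most $2r$ inside a ball of radius $r$, and the weighted number of flights has mean at most $\mu_e/\mu_a$. Thus $m(|y|\le r)\le Cr$, and

$$\int|y|^{-1/2}e^{\kappa|y|}m(dy)<\infty.\tag{7}$$

*Step 2: the walk between resets.* Successive resets form a random walk with weighted step distribution $m$. The Fourier transform

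$$\hat m(q)=\int\frac{\sin q|y|}{q|y|}\,m(dy)$$

is analytic for $|\mathrm{Im}\,q|<\kappa$. The bound $|\sin t/t|\le Ce^{|\mathrm{Im}\,t|}|t|^{-1/2}$ and (7) give $\hat m(q)=O(|q|^{-1/2})$ uniformly in this strip.

The function $\hat m(ik)=\langle\psi_k\rangle$ is even and strictly increasing for $k>0$. By (5) it equals 1 at $\mu_d$. Let $\ell>0$ be its derivative there.

The projection of $m$ on an axis has a density, so $|\hat m(q)|<\hat m(i\,\mathrm{Im}\,q)$ when $\mathrm{Re}\,q\ne0$. Together with the decay of $\hat m$, this gives a $\kappa'\in(\mu_d,\kappa)$ such that the only zeros of $1-\hat m$ in $|\mathrm{Im}\,q|\le\kappa'$ are the simple zeros $\pm i\mu_d$.

The measure $\sum_{j\ge8}m^{*j}$ has Fourier transform $\hat m^8/(1-\hat m)=O(|q|^{-4})$. It therefore has a bounded continuous density $\rho$. Moving the contour to $\mathrm{Im}\,q=\kappa'$ gives

$$\rho(r)=\frac1{4\pi^2ir}\int_{-\infty}^{\infty}\frac{qe^{iqr}\hat m(q)^8}{1-\hat m(q)}\,dq=\frac{\mu_de^{-\mu_dr}}{2\pi\ell r}+O\!\left(\frac{e^{-\kappa'r}}{r}\right).\tag{8}$$

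In particular, $\rho(r)\le Ce^{-\mu_dr}/(1+r)$.

*Step 3: connecting the terminals.* Fix a mode $w$ of Bob and a mode $v$ of Alice. Let $m_w$ and $m_v$ be their first-reset distributions, measured from the respective centers.

Once a photon comes within distance $R$ of Alice's center, its expected number of aperture crossings is bounded. It also has a fixed positive weight for resetting within the next unit of length. By (6), the weight that Alice collects before the first reset, from a starting point at distance $r$, is therefore at most $Ce^{-\kappa r}$. Applying (6) again, paths with at most eight resets contribute $O(e^{-\kappa L})$.

For the remaining paths we reverse the segment after the last reset. By reciprocity, the power collected in $v$ from a unit isotropic unpolarized source is $\lambda^2/8\pi$ times the fluence at that source when $v$ emits. Without resets this fluence is $m_v/\beta$. These paths thus contribute

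$$\frac{\lambda^2}{8\pi\beta}\iint\rho(|Le+y'-y|)\,m_w(dy)\,m_v(dy').$$

By (8), $Le^{\mu_dL}\rho(|Le+y'-y|)$ tends to $\mu_de^{\mu_de\cdot(y-y')}/(2\pi\ell)$, uniformly for bounded $y,y'$. It is dominated by $C(1+|y|+|y'|)e^{\mu_d(|y|+|y'|)}$, which is uniformly integrable by (6). Using (5), the mean transmittance from $w$ to $v$ is

$$(1+o(1))\,\frac{\lambda^2\mu_d\,\phi_w(e)\phi_v(-e)}{16\pi^2\beta\ell\langle f\rangle^2}\,\frac{e^{-\mu_dL}}L.$$

*Step 4: the constant.* The operator $\mathcal R_k=(\mu_e-ku-\mu_s\mathcal S_0)^{-1}$ is symmetric, and $\psi_k=\beta\mathcal R_k1$. Differentiating at $k=\mu_d$ and using (5),

$$\ell=\beta(\mathcal R_k1,u\mathcal R_k1)=\frac{(f,uf)}{\beta\langle f\rangle^2}.$$

Hence $\beta\ell\langle f\rangle^2=D>0$. The matrix $F$ representing $f$ satisfies $0\le\mathrm{tr}\,FF^T\le2$, so $D\le\frac1{4\pi}\int_{u>0}u\,d\Omega=\frac14$. Summing over the modes proves (4). ∎

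A bound of the same form holds at finite distance and under any surface. Let Bob's depth be $z_B\ge L>R$, so that the ball of radius $L$ about him lies in the water. Take Alice's aperture to be a cap of area $A$ on its boundary. Put $\Phi_B^*=\max_e\sum_w\phi_w(e)$, which is close to 1 for a single well-chosen narrow mode.

**Theorem 2.** *In this geometry, Bob can orient his terminal and Alice can choose $M_A$ cells of her aperture so that*

$$\bar\eta\ge\frac{\lambda^2\mu_dM_A\Phi_B^*}{4\pi^2}\,\frac{e^{-\mu_d(L+R)}}L.\tag{9}$$

*Proof.* Let $H$ be the weighted distribution of the first exit point from the ball, summed over Bob's modes. Choose the axis $e$ that attains $\Phi_B^*$. Stopping the martingale at the exit and using $f\le1$ gives $\int e^{\mu_de\cdot y}H(dy)\ge\Phi_B^*$.

Let $C_y$ be the cap centered at $y$. Exchanging integrations on the sphere gives

$$\int H(C_y)e^{\mu_de\cdot y}dy\ge Ae^{-\mu_dR}\Phi_B^*,\qquad\text{while}\qquad\int e^{\mu_de\cdot y}dy\le\frac{2\pi L}{\mu_d}e^{\mu_dL}.$$

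Some cap therefore has $H(C_y)\ge A\Phi_B^*\mu_de^{-\mu_d(L+R)}/(2\pi L)$.

The measure $H$ depends only on the water inside the ball, so Bob can rotate this cap onto Alice's aperture. Her $M_A$ brightest cells collect at least the fraction $M_A\lambda^2/(2\pi A)$ of its weight. Later crossings only add to $\bar\eta$. ∎

### 3.2 Fidelity of the received scattered photons

We encode single-photon BB84 in two time bins, as suggested by [10]. Bob's analyzer acts identically on all his spatial modes and feeds two threshold detectors. Double clicks are assigned a random bit.

We take $\min(M_A,M_B)=1$, which covers two arrangements.

- **Fixed optics, $M_A=1$.** Alice sends one beam and Bob collects $M_B$ modes. Neither needs to know $T$.
- **Phase conjugation, $M_B=1$.** Bob sends a beacon in his receiving mode. Alice transmits in the conjugate of the field that she receives. We assume that this is done ideally, before the water changes.

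In both cases the received amplitude vector $t$ satisfies $\|t\|^2=\eta:=\mathrm{tr}\,T^\dagger T$.

**Proposition 3.** *A received signal photon carries Alice's qubit with fidelity 1, however often it has scattered. With background light, the click probability $Y$ and the QBER $Q$ obey*

$$Y\ge\bar\eta,\qquad Q\le\nu/\bar\eta.\tag{10}$$

*As $\nu,\bar\eta\to0$,*

$$Q=(1+o(1))\,\frac{\nu}{\bar\eta+2\nu}.\tag{11}$$

*Proof.* Both bins see the same $T$, so the one-photon output is $t$ tensored with the input qubit. They also see identical, independent thermal noise. The channel therefore commutes with the analyzer, and in the matching basis the wrong detector sees only noise. It clicks with probability $p=1-1/\det(1+W)$, where $\nu/(1+\nu)\le p\le\nu$.

Represent the noise at the right detector by a Gaussian displacement $\alpha$. Its no-click probability is $e^{-|\alpha|^2}(1-\eta+|t^\dagger\alpha|^2)$. The Gaussian average is $(1-p)(1-\eta')$, where

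$$\eta'=t^\dagger(1+W)^{-1}t\in[\eta/(1+\nu),\,\eta].$$

Consequently,

$$Y=1-(1-p)^2(1-\mathbb E\eta'),\qquad QY=\tfrac p2\,[1+(1-p)(1-\mathbb E\eta')].$$

These formulas give (11) and $QY\le\nu$. The right detector alone clicks with probability at least $1-(1+\nu-\eta)/(1+\nu)^2$. This is at least $\eta$ when $\eta\le1/2$, which proves (10). ∎

### 3.3 Noise and quantum bit error rate

Place Alice at $z=0$ and Bob directly below her, at depth $L$. Define

$$L_0=\frac{\lambda^2\mu_d\,\Phi_A}{16\pi^2D\,n_0}.\tag{12}$$

**Theorem 4.** *The following hold in unbounded water. The $o(1)$ terms in $L$ are uniform in $n_0\le1$.*

*(a) For either arrangement of Section 3.2, as $L\to\infty$,*

$$Q=\frac{1+o(1)}{2+L_0/L}.\tag{13}$$

*For fixed $Q_0\in(0,1/2)$, the greatest depth with $Q\le Q_0$ is therefore asymptotic to $L_0Q_0/(1-2Q_0)$ as $n_0\to0$.*

*(b) For any fixed $M_A$ and $M_B$, the channel is entanglement breaking except with probability at most $(c+o(1))L_0/L$ over the water. One may take $c=M_Be^{2\mu_dR}/\gamma$, and $c=1$ if $M_B=1$.*

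*(c) If $M_B=1$ and fluctuations of $\eta$ are neglected, the limiting depth for key distribution by any protocol is asymptotic to $L_0$ as $n_0\to0$.*

*(d) If only unscattered light is counted as signal, no protocol gives a key once*

$$L\ge\frac{\ln(1/\gamma n_0)+(2\mu_e+\mu_d)R}{\mu_e-\mu_d}.\tag{14}$$

*Proof.* On a vertical link $e$ points up, so $\nu=n_0e^{-\mu_dL}\Phi_B$. Both the exponential and Bob's factor cancel against (4), leaving

$$\bar\eta/\nu=(1+o(1))L_0/L.\tag{15}$$

Equation (11) gives (a).

For (b), suppose that $TT^\dagger\le W$. The channel can then be simulated as follows: heterodyne the input with outcome $\alpha$, prepare the coherent state $T\alpha$, and add classical noise of covariance $W-TT^\dagger$. It is thus entanglement breaking and yields no key [19].

The smallest eigenvalue $w_{\min}$ of $W$ satisfies $w_{\min}\ge\gamma n_0e^{-\mu_d(L+R)}$ and $w_{\min}\ge\nu/c$. Markov's inequality bounds the probability that $\mathrm{tr}\,TT^\dagger>w_{\min}$ by $c\bar\eta/\nu$. Now apply (15).

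In (c), the channel reduces to a thermal attenuator with transmissivity $\bar\eta$ and output noise $\nu$. Mele, Lami and Giovannetti [20] proved that its two-way secret key capacity is positive exactly when $\bar\eta>\nu$. Apply (15) again.

In (d), $\|T\|^2\le e^{-\mu_e(L-2R)}$. Under (14) this is at most $w_{\min}$, so $TT^\dagger\le W$. ∎

The 10% and 25% thresholds used in [5] are reached at $L_0/8$ and $L_0/2$. The $1/n_0$ law already holds with fixed optics. Phase conjugation multiplies its constant by a factor of order $M_A$. Part (b) does not exclude a small key from rare favorable realizations of the water.

For Bob at distance $L$ and depth $z_B$ in any direction, (4) shows that $\bar\eta/\nu$ is of order $e^{-\mu_d(L-z_B)}/(n_0L)$. A horizontal link thus reaches $(1+o(1))\ln(1/n_0)/\mu_d$, an improvement by the factor $\mu_e/\mu_d$ over unscattered light.

The constants in (12) depend on the scattering law. The next bound does not.

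**Theorem 5.** *In the geometry of Theorem 2, under any surface and for either arrangement, the orientation and cells can be chosen so that*

$$Q\le\frac{4\pi^2n_0L}{\mu_aM_A\lambda^2}\,e^{-\mu_a(z_B-L)}.\tag{16}$$

*This holds for every $\mu_s$ and every reciprocal, rotation covariant scattering law.*

*Proof.* Rotate Bob's terminal uniformly at random. The weighted first-exit distribution is then uniform on the sphere. Call its total mass $P$. Choosing the $M_A$ brightest cells gives, on average over the rotation,

$$\bar\eta\ge\frac{M_A\lambda^2}{2\pi A}\,\frac{AP}{4\pi L^2}=\frac{M_A\lambda^2P}{8\pi^2L^2}.$$

The same exit distribution determines the noise. By (3), its average satisfies

$$\nu\le Pn_0e^{-\mu_az_B}\frac{\sinh\mu_aL}{\mu_aL}\le\frac{Pn_0e^{-\mu_a(z_B-L)}}{2\mu_aL}.$$

The unknown $P$ cancels in the ratio. Some fixed orientation has $\nu/\bar\eta$ no larger than the ratio of the averages, and (10) applies. ∎

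Real oceans are layered and have a floor. A weaker power law survives without any symmetry.

**Proposition 6.** *Let the water be arbitrarily inhomogeneous, with absorption at least $\mu_a$ everywhere and any passive floor. Let Bob's single mode be a ray pointing up, at optical depth $\tau_B$ below $z=0$. Put $S=(\tau_B+\ln2)/\mu_a$. Alice can place a disc aperture of radius $R$ on $z=0$ and choose its cells so that*

$$Q\le\frac{4\pi^2n_0(S+R)^2}{M_A\lambda^2}.$$

*Proof.* Let $P\ge e^{-\tau_B}$ be the total weight at first passage through $z=0$. Then $\nu\le n_0P$. Paths arriving at horizontal distance greater than $S$ have total weight at most $e^{-\mu_aS}\le P/2$.

Averaging over disc centers within distance $S+R$, some disc of area $A$ receives at least $AP/[2\pi(S+R)^2]$. Choose its brightest cells and apply (10). ∎

If the extinction coefficient is bounded, this gives a secure depth of at least a constant times $n_0^{-1/2}$.

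Table 1 evaluates (16) at a vacuum wavelength of 480 nm, with $\lambda=358$ nm and the pure-water value $\mu_a=0.0176\ \mathrm m^{-1}$. We use the irradiances of [5], spread uniformly over the sky and over 400–700 nm. This gives $n_0\approx2.3\times10^{-10}$ per $\mathrm{W/m^2}$.

The last column is only indicative. It evaluates (14) with $\gamma=1$ and $R=0$, for $\mu_e=0.18$ and $0.3\ \mathrm m^{-1}$ [5] and the representative values $\mu_d=0.062$ and $0.116\ \mathrm m^{-1}$ [16].

**Table 1.** Background limits for a vertical link from the surface.

| Light level ($\mathrm{W/m^2}$) | $n_0$ | $M_A$ sufficient for $Q\le10\%$ at 1 km, any water type | Limit for unscattered light, Jerlov II / III |
|---|---|---|---|
| Cloudy night, $10^{-7}$ | $2.3\times10^{-17}$ | $4\times10^3$ | 325 m / 208 m |
| Starlight, $10^{-6}$ | $2.3\times10^{-16}$ | $4\times10^4$ | 305 m / 196 m |
| Full moon, $10^{-3}$ | $2.3\times10^{-13}$ | $4\times10^7$ | 247 m / 158 m |

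In the clearest water the corresponding limit for unscattered light is about 3 km, so the improvement matters mainly in turbid water. The table concerns the error rate only. At 1 km in Jerlov II or III water, the count rate would be far too small to use.

### 3.4 The secret key generation rate

We use two published results. Let $h_2$ be the binary entropy.

- With an ideal single-photon source and a basis-independent click probability, BB84 asymptotically yields at least $1-2h_2(Q)$ secret bits per sifted bit against general attacks [21].
- Pure-loss modes of transmissivities $\eta_i$ yield at most $-\sum_i\log_2(1-\eta_i)$ secret bits per use, and the bound is averaged for a fading channel [22].

Let $K$ be the secret key capacity per pulse of two time bins, optimized over all protocols on the given modes.

**Theorem 7.** *For any terminals, $K\le4\bar\eta$. For either arrangement of Section 3.2, if $\nu/\bar\eta\le0.11$, BB84 achieves at least*

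$$\tfrac12\bar\eta\,[1-2h_2(\nu/\bar\eta)]\tag{17}$$

*bits per pulse. For these arrangements on the vertical link in unbounded water, and all sufficiently large $L\le L_0/20$,*

$$0.2\,\bar\eta\le K\le4\bar\eta.$$

*The capacity is therefore of exact order $e^{-\mu_dL}/L$ in this range.*

*Proof.* Bob could add the thermal noise himself, so it cannot increase the capacity. The pure-loss bound and $-\log_2(1-x)\le2x$ for $x\le1/2$ give at most $2\bar\eta$ per bin.

In either basis, Bob registers a click exactly when his accepted modes contain a photon. Alice's spatial mode is common to both bins and independent of her bit and basis, so a forged beacon only changes the channel. The BB84 result therefore applies. Sifting and (10) give (17).

Finally, (15) gives $\nu/\bar\eta\le0.05+o(1)$, and $\tfrac12[1-2h_2(0.05)]>0.21$. ∎

Scattered light can dominate at moderate distances. Take the receiver depth of [5], $z_B=200$ m, with starlight, $L=100$ m, $R=0.25$ m and fixed optics. Use unbounded Jerlov III water with the coefficients above.

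Since $\nu\le n_0e^{-\mu_dz_B}\Phi_B^*$, equations (9) and (10) give $Q\le6\times10^{-4}$ and $\bar\eta\ge3.3\times10^{-23}\,\Phi_B^*$. This exceeds the Beer–Lambert transmittance $e^{-30}$ once $\Phi_B^*\ge3\times10^9$. For comparison, an aperture 50 cm in diameter with a $10^\circ$ half-angle contains $2.9\times10^{11}$ cells.

## 4. Conclusion

We have analyzed underwater QKD with all orders of polarized scattering included in the signal. On a vertical link, signal and background decay with the same exponent, and only the $1/L$ spreading of the signal raises the error rate. The secure depth consequently grows as $1/n_0$ instead of $\ln(1/n_0)$, in turbid as well as clear water. For a single-mode receiver without fading, BB84 at 10% QBER asymptotically reaches one eighth of the limit for all protocols.

The exact constant is proved for unbounded homogeneous water. Under a general surface and in inhomogeneous water we have proved lower bounds on the range.

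Practical systems face further limits. Pulses must be longer than the multipath delay spread, which restricts the repetition rate. The filters must approach a single temporal mode, and phase conjugation needs enough beacon photons within the coherence time of the water. A dark-count probability $d$ adds to $\nu$ and restores a logarithmic range. By (4), that range is asymptotically $\ln(1/d)/\mu_d$, still larger than the unscattered value by the factor $\mu_e/\mu_d$.
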